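\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\ov}{\overline}
\newcommand{\sd}{\!\cdot\!}

\begin{document}
\title[The Bruhat order and the Evens--Lu invariants]
{On the Bruhat order and the Evens--Lu invariants of orbits of a symmetric subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a symmetric subgroup of a connected reductive group $G$ in characteristic different from $2$. Using a closed $K$-orbit in the flag variety, Evens and Lu attached a subset of the Weyl group to each $K$-orbit, and showed that two orbits whose subsets meet are equal if their Springer invariants are equal. We prove, for every symmetric pair, that the closure relation between two such orbits is exactly the Bruhat relation between their Springer invariants. For the subgroups $S(O_p\times O_q)$ and $Sp_p\times Sp_q$, we recover the entire closure order from the Springer map and the invariants attached to two closed orbits, and deduce a conjecture of Wyser. Over $\mathbb C$, we strengthen the Evens--Lu criterion for an orbit of a real form to meet a Schubert variety to a homotopy equivalence.
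\end{abstract}
\maketitle

\section{Introduction}

Let $\theta$ be an involution of a connected reductive algebraic group $G$, and put $K=G^\theta$. The ground field ${\bf k}$ is algebraically closed, with $\operatorname{char}{\bf k}\ne2$, and $K$ may be disconnected. Write $\B$ for the flag variety of $G$, $W$ for the Weyl group, and $K(v)$, $v\in V$, for the finitely many $K$-orbits in $\B$. The set $V$ carries the Bruhat order
\[
v\le v'\quad\Longleftrightarrow\quad K(v)\subset\ov{K(v')},
\]
whose minimal elements form the set $V_0$ of closed orbits. Springer \cite{Sp} defined an order-preserving map $\phi:V\to W$, which in general is not injective.

Evens and Lu \cite{EL} supplemented $\phi(v)$ with subsets $Y_{v_0}(v)\subset W_{v_0}(v)$ of $W$ that depend on a choice of $v_0\in V_0$. By \cite[Theorem 2.2]{EL}, if $Y_{v_0}(v)$ meets $Y_{v_0}(v')$, then $v=v'$ exactly when $\phi(v)=\phi(v')$. Our main result, Theorem~\ref{A}, says that under the same hypothesis
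\[
v\le v'\quad\Longleftrightarrow\quad\phi(v)\le\phi(v').
\]

The closest earlier work is that of Gandini and Maffei \cite{GM} on pairs of Hermitian type. For those pairs they proved this equivalence, which contains a conjecture of Panyushev. They also proved the Richardson--Ryan conjecture, which in the present language describes the whole order on $V$ by $\phi$ and the sets $Y_{v_0}(v)$ for two closed orbits $v_0$. Their arguments use orthogonal sets of roots in an abelian nilradical. Theorem~\ref{A} applies to all symmetric pairs, and its proof uses no classification.

In Theorem~\ref{B} we extend the Richardson--Ryan description to the pairs $(SO_{p+q},S(O_p\times O_q))$ and $(Sp_{p+q},Sp_p\times Sp_q)$. It follows that in types $B$ and $C$ the order is induced from the order on $GL_p\times GL_q$-orbits, as conjectured by Wyser \cite{Wy}. A description by two closed orbits cannot hold for all pairs, since one involution of $Spin_8$ requires at least four. We do not determine how many are needed for the non-Hermitian spin and exceptional pairs.

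When ${\bf k}=\mathbb C$, Evens and Lu also showed that $W_{v_0}(v)$ lists the Bruhat cells met by the real group orbit dual to $K(v)$. Theorem~\ref{C} identifies the connected components of these intersections, and gives their homotopy type when the cell is replaced by its closure.

The theorems are stated in \S\ref{results}, and \S\ref{review} collects the facts that we take from \cite{EL,RS90,RS93}. The main new step is Proposition~\ref{key}, on orbits that have a real simple root. It is proved in \S\ref{real} together with Theorem~\ref{A}. The other two theorems are proved in \S\ref{classical} and \S\ref{topology}, and \S\ref{examples} contains examples.

\section{Statements of results}\label{results}

\subsection{The sets $W_{v_0}(v)$ and $Y_{v_0}(v)$}
Identify $W$ with the set of $G$-orbits in $\B\times\B$, and denote the orbit of $(B',B)$ by $\pos(B',B)$. The Bruhat cells of $B\in\B$ and the Springer map are given by
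\[
B(w)=\{B'\in\B:\pos(B',B)=w\},\qquad
\phi(v)=\pos(B',\theta B')\ \text{ for }B'\in K(v).
\]
We write $m(w)\sd v$ for the Richardson--Springer monoidal action. For $v_0\in V_0$ and $B\in K(v_0)$, set
\begin{equation}\label{W}
W_{v_0}(v)=\{w\in W:K(v)\cap\ov{B(w)}\ne\emptyset\}=\{w\in W:v\le m(w)\sd v_0\}.
\end{equation}
The second equality is \cite[Lemma 4.2]{EL}. This is a non-empty upper set for the Bruhat order of $W$, and $Y_{v_0}(v)$ denotes the set of its minimal elements.

\subsection{The Bruhat order and the Springer map}

\begin{theorem}\label{A}
Let $(G,\theta)$ be arbitrary, let $v_0\in V_0$, and let $v,v'\in V$ satisfy $Y_{v_0}(v)\cap Y_{v_0}(v')\ne\emptyset$. Then $v\le v'$ if and only if $\phi(v)\le\phi(v')$.
\end{theorem}

Thus $V$ is covered by the subsets $V_{v_0}(y)=\{v:y\in Y_{v_0}(v)\}$, $y\in W$, and $\phi$ embeds each of them in $W$ as a poset. The injectivity of $\phi$ on these subsets is \cite[Theorem 2.2]{EL}.

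\subsection{Orthogonal and symplectic pairs}\label{setup}
Let $E$ be a vector space with a non-degenerate symmetric or alternating form, and assume $n=\lfloor\frac12\dim E\rfloor\ge2$. Let $G$ be $SO(E)$ or $Sp(E)$. Fix an orthogonal decomposition $E=E_+\oplus E_-$ with $E_\pm\ne0$, let $\epsilon$ act by $\pm1$ on $E_\pm$, and let $\theta$ be conjugation by $\epsilon$.

In types $B$ and $C$, a Borel subgroup corresponds to an isotropic flag $0=F_0\subset\cdots\subset F_n$ with $\dim F_i=i$. In type $D$ it corresponds to a flag $F_0\subset\cdots\subset F_{n-1}$, and we also count the two maximal isotropic subspaces $F_n,F_n'\supset F_{n-1}$ as members of the flag. For a flag in $K(v)$, put
\[
a_i^\pm(v)=\dim(F_i\cap E_\pm).
\]
Choose maximal isotropic subspaces $L_\pm\subset E_\pm$. Let $B_\pm$ be the stabilizer of a flag that has $L_\pm$ and $L_+\oplus L_-$ among its members. The groups $B_\pm$ are $\theta$-stable, so their orbits $v_\pm$ are closed.

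\begin{theorem}\label{B}
For these pairs and any $v,v'\in V$, the following are equivalent:

1) $v\le v'$;

2) $\phi(v)\le\phi(v')$, $Y_{v_+}(v')\subset W_{v_+}(v)$, and $Y_{v_-}(v')\subset W_{v_-}(v)$;

3) $\phi(v)\le\phi(v')$, and $a_i^\pm(v)\ge a_i^\pm(v')$ for both signs and $1\le i\le n-1$.
\end{theorem}

In types $B$ and $C$, adjoining the subspaces $F_i^\perp$ embeds $\B$ in the variety of complete flags of $E$. On that variety $K'=GL(E_+)\times GL(E_-)$ acts.

\begin{corollary}\label{Wyser}
In types $B$ and $C$, one has $v\le v'$ if and only if the $K'$-orbit containing $K(v)$ lies in the closure of the $K'$-orbit containing $K(v')$.
\end{corollary}

Wyser \cite{Wy} described the order on $K'$-orbits by rank conditions, which include the numbers $a_i^\pm$, and conjectured Corollary~\ref{Wyser}; see also \cite[\S6.2]{BU}. His conjecture has a third case, $(Sp_{2n},GL_n)$, which is Hermitian and so falls under \cite{GM}. The symplectic orbits were studied through the same embedding in \cite{MT}.

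\subsection{The topology of intersections with real group orbits}\label{realsetup}
Let ${\bf k}=\mathbb C$. Let $\sigma$ be the conjugation of a compact real form of $G$, chosen to commute with $\theta$, and put $G_0=G^{\sigma\theta}$ and $K_0=K\cap G_0$. Matsuki duality assigns to $v\in V$ the unique $G_0$-orbit $G_0(v)$ for which $K_0(v)=K(v)\cap G_0(v)$ is one $K_0$-orbit.

\begin{theorem}\label{C}
Let $v_0\in V_0$, $B\in K(v_0)$, $v\in V$, and $w\in W$.

1) The two inclusions
\[
G_0(v)\cap\ov{B(w)}\ \hookleftarrow\ K_0(v)\cap\ov{B(w)}\ \hookrightarrow\ K(v)\cap\ov{B(w)}
\]
are homotopy equivalences.

2) The inclusion of $G_0(v)\cap B(w)$ in $G_0(v)\cap\ov{B(w)}$ is bijective on connected components. Hence
$\pi_0\bigl(G_0(v)\cap B(w)\bigr)\cong\pi_0\bigl(K(v)\cap\ov{B(w)}\bigr)$.

3) If $w\in Y_{v_0}(v)$, then $G_0(v)\cap B(w)$ is connected.
\end{theorem}

By \eqref{W}, \cite[Theorem 2.1]{EL} is the statement that the two sets of components in 2) are empty or non-empty together. For connected $G_0$, the components of the sets $G_0(v)\cap B(w)$ are the $(B\cap G_0)$-orbits of symplectic leaves of the Foth--Lu Poisson structure \cite{FL}. Part 2) therefore classifies these by components of complex algebraic varieties.

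\section{Review on $K$-orbits in $\B$}\label{review}

The facts quoted in this section are due to Richardson and Springer \cite{RS90,RS93,Sp}. They are collected in \cite[\S3, \S6]{EL}.

\subsection{Root types}
Let $\Delta\supset\Delta^+\supset\Gamma$ be the roots, positive roots, and simple roots. The involution $\theta$ acts on $W$ and on $\Delta$, and preserves $\Gamma$. For $v\in V$, the map $\theta_v=\phi(v)\theta$ is an involution of $\Delta$. The cross action of $W$ on $V$, written $w\times v$, satisfies
\begin{equation}\label{cross}
\phi(w\times v)=w\phi(v)\theta(w)^{-1},\qquad \theta_{w\times v}=w\theta_vw^{-1}.
\end{equation}
A root $\alpha\in\Gamma$ is \emph{imaginary} for $v$ if $\theta_v\alpha=\alpha$, \emph{real} if $\theta_v\alpha=-\alpha$, and \emph{complex} otherwise. We call it a \emph{descent} of $v$ if $\theta_v\alpha$ is negative. One has $v\in V_0$ if and only if $\phi(v)=1$, that is, if and only if $v$ has no descent.

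\subsection{The sets $p(s,v)$}
For $J\subset\Gamma$, let $\Delta_J$ and $W_J$ be the corresponding root system and Weyl group, and let $w_J$ be the longest element of $W_J$. Let $\pi_J$ be the projection from $\B$ to the variety of parabolic subgroups of type $J$. For $\alpha\in\Gamma$, the fibers of $\pi_\alpha$ are projective lines, which we call $\alpha$-\emph{lines}. Any two points in a fiber of $\pi_J$ are joined by a chain of $\alpha$-lines with $\alpha\in J$.

For $s=s_\alpha$, let $p(s,v)$ be the set of orbits with the same image under $\pi_\alpha$ as $K(v)$. Its greatest element is $m(s)\sd v$, and
\begin{equation}\label{sweep}
\ov{K(m(s)\sd v)}=\pi_\alpha^{-1}\pi_\alpha\bigl(\ov{K(v)}\bigr).
\end{equation}
In particular, $m(s)$ preserves the order of $V$.

\begin{proposition}[{\cite[\S2.4, \S3.2]{RS93}}]\label{types}
Let $s=s_\alpha$ and $z=m(s)\sd v$. Then $K(z)$ meets each $\alpha$-line over $\pi_\alpha(K(v))$ in a dense open subset, and one of the following holds.

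a) $\alpha$ is imaginary for $z$, and $p(s,v)=\{z\}$.

b) $\alpha$ is a complex descent of $z$, and $p(s,v)=\{u,z\}$ with $u=s\times z<z$. The root $\alpha$ is complex for $u$ and is not a descent of $u$. Moreover $\phi(z)=s\phi(u)\theta(s)$ has length $l(\phi(u))+2$.

c) $\alpha$ is real for $z$, and $p(s,v)\setminus\{z\}$ has one or two elements $u$. Each is minimal in $p(s,v)$, has $\alpha$ as an imaginary root, and satisfies $\phi(z)=s\phi(u)=\phi(u)\theta(s)>\phi(u)$. If there are two, each meets every $\alpha$-line over $\pi_\alpha(K(v))$ in a single point.
\end{proposition}

\begin{lemma}\label{lift}
Let $s$ be a simple reflection and let $v,v'\in V$.

1) $v\le m(s)\sd v'$ if and only if $u\le v'$ for some minimal element $u$ of $p(s,v)$.

2) Let $u$ and $u'$ be minimal in $p(s,v)$ and $p(s,v')$ respectively. If $\phi(v)\le\phi(v')$, then $\phi(u)\le\phi(u')$.
\end{lemma}

\begin{proof}
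Part 1) follows from \eqref{sweep}. By Proposition~\ref{types}, $\phi(u)$ is the shortest element of the double coset $\{1,s\}\phi(v)\{1,\theta(s)\}$, and likewise for $u'$. Passing to shortest double coset representatives preserves the Bruhat order, which gives 2).
\end{proof}

The next lemma is essentially \cite[Lemma 7.4]{EL}.

\begin{lemma}\label{step}
Let $y\in Y_{v_0}(v)$, and write $y=sy'>y'$ with $s$ simple. Then some $u\in p(s,v)$ satisfies $u\le m(y')\sd v_0$. Every such $u$ is minimal in $p(s,v)$, differs from $v$, and has $y'\in Y_{v_0}(u)$.
\end{lemma}

\begin{proof}
Existence follows from Lemma~\ref{lift}. Since $v\not\le m(y')\sd v_0$, such a $u$ is neither $v$ nor $m(s)\sd v$, and so it is minimal in $p(s,v)$. Suppose that $u\le m(y'')\sd v_0$ with $y''<y'$. Then $v\le m(s)m(y'')\sd v_0=m(y_1)\sd v_0$ with $y_1\in\{y'',sy''\}$. As $y_1<y$, this contradicts the minimality of $y$.
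\end{proof}

\section{Analysis at a real root and proof of Theorem~\ref{A}}\label{real}

\subsection{Orbits with a real simple root}
The following result determines the part of an orbit closure on which the Springer invariant drops along a real root. It is a union of one or two orbit closures of codimension one, with no smaller components.

\begin{proposition}\label{key}
Let $\alpha\in\Gamma$ be real for $z\in V$, and let $s=s_\alpha$. If $x\le z$ and $\phi(x)\le s\phi(z)$, then $x\le u$ for some $u\in p(s,z)\setminus\{z\}$.
\end{proposition}

The proof is by induction on $\dim K(z)$. In \S\ref{part1} we argue directly when all descents of $z$ are real. In \S\ref{part2} we use a complex descent to pass to a smaller orbit.

\subsection{Proof of Proposition~\ref{key}, Part I}\label{part1}
Let $J$ be the set of descents of $z$, and assume that all of them are real. Then $\alpha\in J$, and $\theta_z=-1$ on $\Delta_J$. We first recall an argument of Springer \cite[\S3]{Sp}. If $\gamma\in\Gamma\setminus J$, then $\theta_z\gamma$ is positive and lies outside $\Delta_J$. Hence $w_J\theta_z$ sends every simple root to a positive root. It follows that
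\[
\phi(z)=w_J\qquad\text{and}\qquad\theta(J)=J.
\]

Next we check that $\pi_J(K(z))$ is closed. Suppose that $v\notin V_0$ and $\phi(v)\in W_J$. Any descent $\gamma$ of $v$ lies in $J$. A minimal element $v_1$ of $p(s_\gamma,v)$ then satisfies $v_1<v$, $\phi(v_1)\in W_J$, and $\pi_J(K(v_1))=\pi_J(K(v))$. Starting from $z$ and repeating this step, we see that $\pi_J(K(z))$ is the image of a closed orbit.

Choose $B\in K(x)$, and let $X$ be the fiber of $\pi_J$ through $B$. It is smooth and irreducible of dimension $l(w_J)$. Since $x\le z$ and $\pi_J(K(z))$ is closed, $X$ meets $K(z)$. By \eqref{sweep}, $\ov{K(z)}$ is a union of $\gamma$-lines for each $\gamma\in J$, so it contains $X$. Thus $X\cap K(z)$ is open and dense in $X$. Also $\theta B\in X$, because $\phi(x)\in W_J$. As $\theta(J)=J$, this gives $\theta X=X$.

The set
\[
D=\{(B_1,B_2)\in X\times X:\pos(B_1,B_2)\le sw_J\}
\]
is a prime divisor in the smooth variety $X\times X$, so it is locally defined by one equation. Its inverse image under $B_1\mapsto(B_1,\theta B_1)$ contains $B$ and misses $X\cap K(z)$. Therefore this inverse image has an irreducible component $C$ that passes through $B$ and has codimension one in $X$. Let $u\in V$ be such that $C\cap K(u)$ is dense in $C$. Then
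\[
x\le u\qquad\text{and}\qquad\phi(u)\le sw_J.
\]

Since $C\ne X$, there is $\gamma\in J$ for which $C$ is not a union of $\gamma$-lines. The irreducible closed set $\pi_\gamma^{-1}\pi_\gamma(C)$ is then all of $X$. So $\pi_\gamma^{-1}\pi_\gamma(C\cap K(u))$ is dense in $X$ and meets $K(z)$. This means that $u\in p(s_\gamma,z)$. Now $u\ne z$ and $\gamma$ is real for $z$, so $\phi(u)=s_\gamma w_J$. The elements $s_\gamma w_J\le sw_J$ have the same length, whence $\gamma=\alpha$. Thus $u$ has the required properties.

\subsection{Proof of Proposition~\ref{key}, Part II}\label{part2}
Now let $\beta$ be a complex descent of $z$. Put $t=s_\beta$ and $J=\{\alpha,\beta\}$.

If $\theta_z\beta$ were in $\Delta_J$, then $-\theta_z$ would preserve $\Delta_J\cap\Delta^+$ and so permute $J$. Since it fixes $\alpha$, it would fix $\beta$, although $\beta$ is complex. Hence the negative root $\theta_z\beta$ has a strictly negative coefficient at some $\delta\in\Gamma\setminus J$. Elements of $W_J$ do not change the coefficient of $\delta$, and $\theta_z\alpha=-\alpha$. Therefore
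\begin{equation}\label{neg}
h\theta_z\gamma\in(-\Delta^+)\setminus\Delta_J
\qquad\text{for }h\in W_J,\ \ \gamma\in(\Delta_J\cap\Delta^+)\setminus\{\alpha\}.
\end{equation}

Let $k+1$ be the order of $st$. Let $\beta_1,\ldots,\beta_{k+1}$ be the alternating sequence $\beta,\alpha,\beta,\ldots$, and set
\[
t_j=s_{\beta_j},\qquad g_0=1,\qquad g_j=t_j\cdots t_1,\qquad r=t_{k+1}.
\]
The roots $g_{j-1}^{-1}\beta_j$, $1\le j\le k+1$, are the distinct positive roots of $\Delta_J$, and the last one is $\alpha$. The braid relation reads
\begin{equation}\label{braid}
s\,t_1\cdots t_k=t_1\cdots t_k\,r.
\end{equation}
It also holds for the operators $m(\cdot)$, and it gives $r=g_ksg_k^{-1}$.

Fix $b\in p(s,z)\setminus\{z\}$, so that $\phi(b)=s\phi(z)$ and $\theta_b=s\theta_z$. Put $z_j=g_j\times z$ and $b_j=g_j\times b$ for $0\le j\le k$. By \eqref{cross} and \eqref{neg}, $\beta_j$ is a complex descent of both $z_{j-1}$ and $b_{j-1}$ for $1\le j\le k$. Thus $z_j$ and $b_j$ are the minimal elements of $p(t_j,z_{j-1})$ and $p(t_j,b_{j-1})$ respectively, and $z_j<z_{j-1}=m(t_j)\sd z_j$. By \eqref{cross} again, $\beta_{k+1}=g_k\alpha$ is real for $z_k$, and $\phi(b_k)=r\phi(z_k)$.

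Put $x_0=x$. Using both parts of Lemma~\ref{lift}, choose successively a minimal element $x_j$ of $p(t_j,x_{j-1})$ such that
\[
x_j\le z_j\qquad\text{and}\qquad\phi(x_j)\le\phi(b_j),\qquad 1\le j\le k.
\]
The induction hypothesis applies to $z_k$, $\beta_{k+1}$, and $x_k$. It gives $u_k\in p(r,z_k)\setminus\{z_k\}$ with $x_k\le u_k$. Note that $\phi(u_k)=r\phi(z_k)=\phi(b_k)$.

Define $u_{j-1}=m(t_j)\sd u_j$ for $j=k,\ldots,1$. If $x_j\le u_j$, then $x_{j-1}\le u_{j-1}$ by Lemma~\ref{lift}. If $\phi(u_j)=\phi(b_j)$, then $\beta_j$ is complex for $u_j$ and is not a descent of it, so $\phi(u_{j-1})=t_j\phi(b_j)\theta(t_j)=\phi(b_{j-1})$. Hence $u=u_0$ satisfies $x\le u$ and $\phi(u)=s\phi(z)$. In particular $u\ne z$. Finally, \eqref{braid} gives
\[
m(s)\sd u=m(t_1)\cdots m(t_k)m(r)\sd u_k=m(t_1)\cdots m(t_k)\sd z_k=z,
\]
so $u\in p(s,z)$. \qed

\subsection{Proof of Theorem~\ref{A}}
Since $\phi$ preserves order, only one implication needs proof. Let $y\in Y_{v_0}(v)\cap Y_{v_0}(v')$, and suppose that $\phi(v)\le\phi(v')$. As in \cite{EL}, we argue by induction on $l(y)$. If $y=1$, both orbits equal $v_0$.

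Otherwise write $y=sy'>y'$ with $s=s_\alpha$ simple. Lemma~\ref{step} provides minimal elements $u\in p(s,v)$ and $u'\in p(s,v')$ with $u'\ne v'$ and $y'\in Y_{v_0}(u)\cap Y_{v_0}(u')$. By Lemma~\ref{lift}, $\phi(u)\le\phi(u')$, so $u\le u'$ by induction. Setting $z=m(s)\sd u'$, we obtain
\[
v\le m(s)\sd u\le z.
\]
If $v'=z$, we are done.

If $v'\ne z$, then $p(s,z)$ consists of the three distinct elements $u',v',z$. By Proposition~\ref{types}, $\alpha$ is real for $z$ and $\phi(v')=s\phi(z)$. Proposition~\ref{key} now shows that $v\le u'$ or $v\le v'$. The first alternative would give $v\le m(y')\sd v_0$, contrary to $y\in Y_{v_0}(v)$. Hence $v\le v'$. \qed

\section{Orthogonal and symplectic pairs}\label{classical}

\subsection{Two dimension estimates}
We use the notation of \S\ref{setup}. For a subspace $F\subset E$, put $a^\pm(F)=\dim(F\cap E_\pm)$. Then
\[
d(F):=\dim(F\cap\epsilon F)=a^+(F)+a^-(F).
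\]

\begin{lemma}\label{dim}
Suppose that $\phi(v)\le\phi(v')$. Let $F$ and $\widetilde F$ be corresponding members of flags in $K(v)$ and $K(v')$ respectively. Then $d(F)\ge d(\widetilde F)$. If $\dim F=n$, then also $a^\pm(F)\ge a^\pm(\widetilde F)$.
\end{lemma}

\begin{proof}
Consider the dimension of the intersection of a given member of the flag of $B_1$ with a given member of the flag of $B_2$. This is a $G$-invariant upper semicontinuous function of $(B_1,B_2)$. The members of the flag of $\theta B$ are the images under $\epsilon$ of those of $B$, so the first claim follows.

Let $\dim F=n$. The projection of $F$ to $E_+$ has dimension $n-a^-(F)$, and its orthogonal in $E_+$ is $F^\perp\cap E_+$. Hence $a^+(F^\perp)=\dim E_+-n+a^-(F)$. Since $F$ has codimension at most one in $F^\perp$, the difference $a^+(F)-a^-(F)$ is $\dim E_+-n$ or $\dim E_+-n-1$. Together with the same argument for $E_-$, this gives
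\begin{equation}\label{floor}
a^\pm(F)=\bigl\lfloor\tfrac12\bigl(d(F)+\dim E_\pm-n\bigr)\bigr\rfloor .
\end{equation}
The second claim now follows from the first.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
The implication 1)$\Rightarrow$2) follows from \eqref{W}.

\smallskip
\emph{2)$\Rightarrow$3).} Fix $i$. Since $E_-\ne0$, the group $K$ maps onto the full isometry group of $E_+$. By Witt's theorem there is $B'\in K(v')$ whose flag satisfies $F_i\cap E_+\subset L_+$. Put $w=\pos(B',B_+)$. Then $\dim(F_i\cap L_+)$ equals $a_i^+(v')$ on $B_+(w)$, and so is at least $a_i^+(v')$ on $\ov{B_+(w)}$. By 2), $w\in W_{v_+}(v')\subset W_{v_+}(v)$. Hence $K(v)$ meets $\ov{B_+(w)}$, and $a_i^+(v)\ge a_i^+(v')$. The other sign is handled in the same way.

\smallskip
\emph{3)$\Rightarrow$1).} We use induction on $\dim K(v')$.

Suppose first that $v'\in V_0$. Then $\phi(v)=\phi(v')=1$. Put $e=n$ in types $B$ and $C$, and $e=n-1$ in type $D$. For both orbits, $F_1,\ldots,F_e$ are $\epsilon$-stable, so $a_i^++a_i^-=i$. By 3) and \eqref{floor}, $a_i^\pm(v)=a_i^\pm(v')$ for all $i\le e$. Witt's theorem, applied in $E_+$ and in $E_-$, gives an isometry that commutes with $\epsilon$ and carries one flag to the other.

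In the orthogonal case this isometry may have determinant $-1$. The space $F_e^\perp$ is $\epsilon$-stable and not totally isotropic, so it contains a non-isotropic eigenvector of $\epsilon$. The reflection in that vector commutes with $\epsilon$ and fixes $F_e$ pointwise, so we can use it to correct the determinant. Thus $v=v'$.

Now let $\alpha$ be a descent of $v'$, let $s=s_\alpha$, and let $u'<v'$ be minimal in $p(s,v')$. By Lemma~\ref{lift}, every minimal $u\in p(s,v)$ satisfies $\phi(u)\le\phi(u')$. It suffices to find one that also satisfies
\begin{equation}\label{goal}
a_j^\pm(u)\ge a_j^\pm(u'),\qquad 1\le j\le n-1.
\end{equation}
Indeed, induction then gives $u\le u'$, and so $v\le m(s)\sd u\le m(s)\sd u'=v'$.

If $\alpha$ is the last simple root in type $B$ or $C$, then $F_1,\ldots,F_{n-1}$ are constant along $\alpha$-lines, and \eqref{goal} is automatic. In every other case exactly one of these subspaces, say $F_i$, varies along an $\alpha$-line. It runs through all subspaces strictly between $A=F_{i-1}$ and a fixed member $C$ of dimension $i+1$. Here $C=F_{i+1}$, except in type $D$ with $i=n-1$, where $C$ is $F_n$ or $F_n'$ according to $\alpha$. Only the case $j=i$ of \eqref{goal} needs proof.

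Take $A\subset C$ from a flag in $K(v)$, and take the corresponding members $\widetilde A\subset\widetilde F_i\subset\widetilde C$ of a flag in $K(u')$. The subspaces $\widetilde A$ and $\widetilde C$ also belong to a flag in $K(v')$. So 3) and Lemma~\ref{dim} give $a^\pm(A)\ge a^\pm(\widetilde A)$ and $a^\pm(C)\ge a^\pm(\widetilde C)$. On the line $\{F:A\subsetneq F\subsetneq C\}$, the function $a^\pm$ takes values in $\{a^\pm(A),a^\pm(A)+1\}$, and its maximum is
\[
\min\{a^\pm(A)+1,\,a^\pm(C)\}\ \ge\ \min\{a^\pm(\widetilde A)+1,\,a^\pm(\widetilde C)\}\ \ge\ a_i^\pm(u').
\]
By semicontinuity, each of the two maxima is attained on a minimal element of $p(s,v)$. Thus there are minimal $u_+,u_-\in p(s,v)$ with $a_i^+(u_+)\ge a_i^+(u')$ and $a_i^-(u_-)\ge a_i^-(u')$.

Suppose that neither of them satisfies \eqref{goal}. Then $a_i^-(u_+)<a_i^-(u')$ and $a_i^+(u_-)<a_i^+(u')$. Since $a^+$ varies by at most one on the line,
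\[
a_i^+(u_+)\le a_i^+(u_-)+1\le a_i^+(u').
\]
Consequently $a_i^+(u_+)+a_i^-(u_+)<a_i^+(u')+a_i^-(u')$. This contradicts Lemma~\ref{dim}, because $\phi(u_+)\le\phi(u')$. \qed

\subsection{Proof of Corollary~\ref{Wyser}}
One direction is clear. Conversely, assume the closure relation between the $K'$-orbits. The functions $\dim(F_i\cap E_\pm)$ and $\dim(F_i\cap\epsilon F_j)$ of a complete flag are $K'$-invariant and upper semicontinuous. So they are at least as large on $K(v)$ as on $K(v')$. In types $B$ and $C$ the Bruhat order of $W$ is induced from that of the ambient symmetric group \cite[\S8.1]{BB}. The inequalities for $\dim(F_i\cap\epsilon F_j)$ therefore say that $\phi(v)\le\phi(v')$, and condition 3) of Theorem~\ref{B} holds. \qed

\section{Intersections of $G_0$-orbits and Schubert varieties}\label{topology}

We use the notation of \S\ref{realsetup} and the classical topology, and fix $B\in K(v_0)$. Here $G$ acts on $\B$ on the left, and $\xi_x$ is the tangent vector at $x\in\B$ defined by $\xi\in\mathfrak g$.

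Since $K(v_0)$ is closed, $\mathfrak k\cap\mathfrak b$ is a Borel subalgebra of $\mathfrak k$, and $\sigma\theta(\mathfrak b)=\sigma(\mathfrak b)$ is opposite to $\mathfrak b$. Hence
\begin{equation}\label{sums}
\mathfrak k=\mathfrak k_0+(\mathfrak k\cap\mathfrak b),\qquad \mathfrak g=\mathfrak g_0+\mathfrak b .
\end{equation}
The first equality is the infinitesimal form of the decomposition $K=K_0(K\cap B)$ used in \cite[\S5]{EL}.

\subsection{A modification of the Matsuki flow}
We use the following theorem of Mirkovi\'c, Uzawa, and Vilonen \cite{MUV}; see also \cite{BL}. For a suitable $G^\sigma$-invariant K\"ahler structure on $\B$, let $f$ be the squared norm of the moment map of $K_0$, and let $\varphi_t$ be the flow of $-\nabla f$. Then the critical set of $f$ is $\bigcup_vK_0(v)$. The orbit $K(v)$ consists of the points that flow to $K_0(v)$ as $t\to+\infty$, and $G_0(v)$ consists of those that flow to $K_0(v)$ as $t\to-\infty$.

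Both $f$ and $\nabla f$ are $K_0$-invariant. Moreover $-\nabla f(x)=\xi(x)_x$ for a smooth map $\xi:\B\to\mathfrak k$, namely an imaginary multiple of the moment map.

\begin{lemma}\label{flow}
There is a flow $\psi_t$ on $\B$ that preserves every $B$-orbit and satisfies $\psi_t(x)\in K_0\,\varphi_t(x)$ for all $t$ and $x$.
\end{lemma}

\begin{proof}
By \eqref{sums}, we can write $\xi=\zeta-\eta$ with smooth maps $\zeta:\B\to\mathfrak k\cap\mathfrak b$ and $\eta:\B\to\mathfrak k_0$. Let $\psi_t$ be the flow of the vector field $x\mapsto\zeta(x)_x$, and put $x(t)=\psi_t(x)$. Solve
\[
\dot b\,b^{-1}=\zeta(x(t))\ \text{ in }B,\qquad \dot k\,k^{-1}=\eta(x(t))\ \text{ in }K_0,\qquad b(0)=k(0)=1.
\]
Then $b(t)^{-1}x(t)$ is constant, so $x(t)\in Bx$. By the $K_0$-invariance of $\nabla f$, the curve $k(t)^{-1}x(t)$ is an integral curve of $-\nabla f$. Hence $x(t)=k(t)\varphi_t(x)$.
\end{proof}

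\subsection{Proof of Theorem~\ref{C}}
1) We treat $\Omega=K(v)$. The proof for $\Omega=G_0(v)$ is obtained by changing the signs of $f$ and $t$. Put $X=\Omega\cap\ov{B(w)}$ and $Z=K_0(v)\cap\ov{B(w)}$. By Lemma~\ref{flow}, $\psi_t$ preserves $\Omega$, $X$, and $Z$.

We claim that $\psi_t$ carries any compact subset of $\Omega$ into any neighborhood $N$ of $K_0(v)$ in $\Omega$ when $t$ is large. We may take $N$ compact. Let $c$ be the value of $f$ on $K_0(v)$. Since $f>c$ on $\Omega\setminus K_0(v)$, there is $c'>c$ with $f\ge c'$ on the frontier of $N$ in $\Omega$. The function $f(\psi_t(x))=f(\varphi_t(x))$ is non-increasing in $t$. Hence the open subset $N'=\{x\in N:f(x)<c'\}$ of $\Omega$ is stable under $\psi_t$ for $t\ge0$. Every trajectory in $\Omega$ enters $N'$, because its distance to $K_0(v)$ tends to zero. The open sets $\psi_{-t}(N')$ thus increase with $t$ and cover $\Omega$, which proves the claim.

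The set $X$ is semialgebraic and $Z$ is a compact semialgebraic subset. By triangulation, $Z$ is a strong deformation retract of an open neighborhood $U$ in $X$. Since $X$ is closed in $\Omega$, we may apply the claim to $N=\Omega\setminus(X\setminus U)$. For $j\ge0$, any map of pairs $(D^j,\partial D^j)\to(X,Z)$ can therefore be deformed through maps of pairs, first into $U$ by $\psi_t$, and then into $Z$. So $Z\hookrightarrow X$ is a weak homotopy equivalence. Semialgebraic sets have the homotopy type of CW complexes, and 1) follows.

\smallskip
2) Schubert varieties are normal \cite[Theorem 3.2.2]{BK}. Hence every non-empty connected open subset of $\ov{B(w)}$ meets $B(w)$ in a non-empty connected set. We transfer this property by a transversality argument in the manner of \cite{Ri}. By \eqref{sums}, the action map $B\times G_0(v)\to\B$ is a submersion. The inverse images of $\ov{B(w)}$ and $B(w)$ are
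\[
T=B\times\bigl(G_0(v)\cap\ov{B(w)}\bigr)\qquad\text{and}\qquad T^\circ=B\times\bigl(G_0(v)\cap B(w)\bigr).
\]
A submersion is locally a projection with a ball as fiber. So each point of $T$ has an open neighborhood that meets $T^\circ$ in a non-empty connected set. It follows that the closures in $T$ of the components of $T^\circ$ are open, pairwise disjoint, and cover $T$. They are thus the components of $T$. As $B$ is connected, this proves 2).

\smallskip
3) Let $y\in Y_{v_0}(v)$. By minimality, $K(v)\cap\ov{B(y)}=K(v)\cap B(y)$. By 2), it is enough to show that this set is connected. We use induction on $l(y)$; for $y=1$ the set is a point.

Let $y=sy'>y'$ with $s=s_\alpha$. For $B'\in K(v)\cap B(y)$, the $\alpha$-line through $B'$ contains a point $B''\in B(y')$. By Lemma~\ref{step}, the orbit $u$ of $B''$ is minimal in $p(s,v)$, differs from $v$, and has $y'\in Y_{v_0}(u)$. All minimal elements of $p(s,v)$ have the same Springer invariant, so Theorem~\ref{A} shows that $u$ does not depend on $B'$.

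Thus $K(v)\cap B(y)$ is the image, under the first projection, of the part lying over $K(u)\cap B(y')$ of the homogeneous fiber bundle
\[
\{(B',B'')\in K(v)\times K(u):\pi_\alpha(B')=\pi_\alpha(B'')\}\longrightarrow K(u).
\]
By Proposition~\ref{types}, the fiber is a point or a non-empty Zariski open subset of $\mathbb P^1$, so it is connected. The set $K(u)\cap B(y')$ is connected by induction, and 3) follows. \qed

\section{Examples}\label{examples}

\subsection{The Hermitian and classical pairs}
Let $G$ be simple and simply connected, and let $K=P\cap P^-$ for opposite parabolic subgroups with abelian unipotent radicals. The Borel subgroups of $P$ form a closed orbit $v_0$. By \cite[Proposition 9.2]{EL}, $Y_{v_0}(v)$ has a single element, which labels the $P$-orbit in $\B$ containing $K(v)$. Theorem~\ref{A} then says that $\phi$ determines the order on the $K$-orbits inside each $P$-orbit. This is the result of \cite{GM} mentioned in the introduction, and for the open $P$-orbit it is Panyushev's conjecture.

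The Richardson--Ryan description proved in \cite{GM} is the equivalence of 1) and 2) in Theorem~\ref{B}, with $v_\pm$ the closed orbits defined by $P$ and $P^-$. For $(GL_N,O_N)$ and $(GL_{2n},Sp_{2n})$, the map $\phi$ alone determines the order \cite[\S10]{RS90}. With Theorem~\ref{B}, a description by $\phi$ and at most two closed orbits therefore holds for all the standard symmetric subgroups of $GL_N$, $SO_N$, and $Sp_{2n}$.

\subsection{The number of closed orbits needed}
Call $\Sigma\subset V_0$ \emph{sufficient} if the conditions $\phi(v)\le\phi(v')$ and $Y_{v_0}(v')\subset W_{v_0}(v)$ for all $v_0\in\Sigma$ together imply $v\le v'$. The set $V_0$ is sufficient, since every $v'$ has the form $m(w)\sd v_0$ with $v_0\in V_0$. If $|V_0|>1$, no single closed orbit $v_0$ is sufficient: take $v=v_0$, for which $W_{v_0}(v)=W$, and let $v'$ be another closed orbit. So the number two in Theorem~\ref{B} cannot be lowered when $|V_0|>1$.

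Now let $G=Spin_8$, with the involution given by an orthogonal decomposition $E=E_+\oplus E_-$ with $\dim E_\pm=4$. The group $K$ is connected and acts through $SO(E_+)\times SO(E_-)$. Each of $E_\pm$ has two families of isotropic planes. For each of these four families, the flags with $F_2$ in the family form an irreducible $K$-stable set of $\theta$-stable Borel subgroups, and hence a closed orbit. Let $v_1$ be one of these four orbits. Then $p(s,v_1)=\{v_1\}$ unless $s$ is the reflection $s_2$ of the central node.

Let $v_0\in V_0\setminus\{v_1\}$ and $y\in Y_{v_0}(v_1)$, and write $y=sy'>y'$. Lemma~\ref{step} forces $s=s_2$. It also gives $y\in W_{v_0}(v_2)$, where $v_2$ is the other minimal element of $p(s_2,v_1)$. Thus $Y_{v_0}(v_1)\subset W_{v_0}(v_2)$ for all $v_0\ne v_1$, and $\phi(v_2)=\phi(v_1)=1$, but $v_2\not\le v_1$. Every sufficient set must therefore contain all four orbits.

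\subsection{A disconnected intersection}
Let $G=SL_4(\mathbb C)$, $K=SO_4(\mathbb C)$, and $G_0=SL_4(\mathbb R)$. A $\theta$-stable Borel subgroup $B$ fixes an isotropic line $L$. Let $\ov{B(w)}$ be the Schubert variety of flags with $L\subset F_2$. Let $K(v)$ consist of the flags with $F_1$ and $F_2$ non-degenerate and $F_3$ degenerate.

The map $F_\bullet\mapsto F_3^\perp$ sends $K(v)\cap\ov{B(w)}$ onto the set of isotropic lines in $L^\perp$ other than $L$. That set is a disjoint union of two affine lines. By Theorem~\ref{C}, $G_0(v)\cap B(w)$ is disconnected, so part 3) of that theorem does not extend to all $w\in W_{v_0}(v)$.

\end{document}
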